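\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Bx}{\mathrm{Box}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Quantifier elimination for nonlinear ``big O'' statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\M$ be a structure with a sort of real or integer bounds, and let
  $\M^S$ consist of all functions from a set $S$ to $\M$, with the
  relations of $\M$ interpreted pointwise and a predicate for
  boundedness. When $\M$ expands the real field, this is the language of
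  big O notation. We show that if $\M$ does not have the independence
  property, then quantifiers over functions can be eliminated in favor of
  quantifiers over constants and points of $S$. As a result, the full
  first-order theory of $\M^S$ is Turing equivalent to that of $\M$. For
  o-minimal expansions of the real field, we can also name the
  independent variables. In particular, the first-order theory of big O
  and little o for arbitrary functions, with addition, multiplication,
  exponentiation, and logarithms, is decidable if and only if the real
  exponential field is, and hence is decidable under Schanuel's
  conjecture. We obtain unconditional decision procedures over the
  $p$-adic numbers and over the reals with a predicate for the powers of
  two. The main step is a cell decomposition theorem that holds, at large
  scales, in all the structures we consider.
\end{abstract}

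%=========================================================================

\section{Introduction}
\label{introduction:section}

Asymptotic estimates are assertions about real-valued functions on a set
$S$. The basic one, $f = g + O(h)$, says that a single constant $C$
satisfies $|f(x) - g(x)| \leq C|h(x)|$ throughout $S$. Avigad and
Donnelly \cite{AD} showed how to decide whether a quantifier-free
combination of such assertions holds for all functions, provided that the
terms are linear. They asked what can be done with multiplication, with
composition, and with quantifiers over functions.

Even routine arguments leave the linear, quantifier-free fragment. The
inference
\[
\left.
\begin{aligned}
f & = g + O(h) \\
|g| + |h| & = O(1)
\end{aligned}
\right\} \Rightarrow e^f = e^g + O(h)
\]
applies a transcendental function to unknown ones. The inference
\[
\bigl(f = O(x^\varepsilon) \mbox{ for every } \varepsilon > 0\bigr)
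\Rightarrow
\exists \delta \, \bigl(\delta = o(1) \land f = O(x^{\delta})\bigr),
\]
for functions on $[2,\infty)$, also names the independent variable and
asserts the existence of a function. There is continuing interest in
automating reasoning about estimates; see, for example, \cite{Tao,KG}.

We show that, under a standard tameness hypothesis, such statements about
functions are no harder to decide than statements about their individual
values. Let $\M$ be a structure in which sizes are measured by real
numbers or integers, and let $\M^S$ be the set of \emph{all} functions
from $S$ to $\M$, with the pointwise structure and a predicate for
boundedness. Suppose that $\M$ is NIP, that is, does not have the
independence property. We prove that every first-order formula about
functions $\bar f$ is equivalent to a Boolean combination of assertions
\begin{equation}
\label{normal:eq}
\exists c_0 \, \forall d_1 \, \exists c_1 \cdots \forall d_k \,
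\exists c_k \; \exists^{\geq \kappa} x \in S \;
\varphi(\bar f(x), \bar c, \bar d),
\end{equation}
where $\varphi$ is a formula of $\M$, the $c_j$ and $d_j$ are constants,
and $\kappa$ is finite, $\aleph_0$, or $\aleph_1$. The translation is
computable from the theory of $\M$, and it reduces the theory of $\M^S$
to the theory of $\M$.

Every o-minimal structure is NIP. For o-minimal expansions of the real
field, we can take $S$ to be $\N$ or a definable subset of $\R^l$, and
name the independent variables. Thus the problem of deciding arbitrary
first-order statements built from $+$, $\times$, $\exp$, $\log$, $O$, and
$o$, like the two above, is Turing equivalent to Tarski's problem for the
real exponential field. The latter is decidable if Schanuel's conjecture
holds \cite{MW}; see also \cite{BG}. Our reduction assumes no conjecture.
Without $\exp$ and $\log$, it gives an outright decision procedure.
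Beyond the o-minimal setting, we get decidability for $p$-adic valued
functions, and for real-valued functions with the operation of rounding
down to a power of two. The theorem fails for the ring of integers, and
it cannot be extended to composition of unknown functions.

The closest earlier result is due to Cherlin \cite{Cherlin}, who proved
that the ring of continuous real-valued functions on the Stone--\v{C}ech
compactification of a discrete set is decidable. This is the ring of
bounded functions on $S$, and its total ring of fractions is $\R^S$. So
decidability in the case of the pure real field, with no named functions,
follows from his theorem. We do not use that result here. Without the
boundedness predicate, the reduction of $\M^S$ to $\M$ holds for every
structure, by the Feferman--Vaught theorem \cite{FV}. That theorem does
not apply to boundedness, which is not a pointwise condition. Indeed,
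adding boundedness to a decidable logic can make it undecidable
\cite{BPT}. Finally, there is a deep theory of asymptotics for
transseries \cite{ADH}, in which any two rates of growth are comparable.
Our functions may oscillate arbitrarily.

The proof treats two numbers as interchangeable when each is bounded by a
fixed function of the other. We first show that, at this level of
resolution, every definable set of tuples of bounds in an NIP structure
is described by the ordering alone, using finitely many parameters
(Theorem~\ref{cell:theorem}). This is in the spirit of the quantifier
elimination of van den Dries and Lewenberg \cite{DL} for an o-minimal
field with a suitable convex subring. The use of NIP is adapted from the
``shrinking of indiscernibles'' argument of Baldwin and Benedikt
\cite{BB,Simon}. We then classify finite tuples of functions on $S$, up
to the same resolution, by finite invariants (Lemma~\ref{classify:lemma}).
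The equivalence of functions used there is the one from Colcombet's theory
of cost functions \cite{Colcombet}. Together, the two results allow us to
remove one quantifier at a time.

%=========================================================================

\section{A language for asymptotic statements}
\label{language:section}

Let $\M$ be a structure, possibly many-sorted, for a language $L$.
``Definable'' will mean definable without parameters, unless we say
otherwise. We assume throughout that one sort, $\Gamma$, called the
\emph{sort of bounds}, is the nonnegative part of an ordered abelian
group. We assume that $+$, $<$, and some element $1 > 0$ are definable,
and that:
\begin{enumerate}
\item every nonempty subset of $\Gamma$ that is definable with parameters
  has an infimum;
\item $\Gamma$ has a countable cofinal subset.
\end{enumerate}
These conditions are automatic when $\Gamma$ is $[0,\infty)$ or $\N$, and
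little is lost by keeping only those cases in mind. The first condition
also provides suprema of bounded nonempty definable sets. It therefore
implies the following \emph{induction principle}: a nonempty initial
segment of $\Gamma$ that is definable with parameters and closed under
$t \mapsto t+1$ is all of $\Gamma$.

The structure $\M$ is \emph{NIP} if for every formula $\psi(y;z)$, with
$y$ and $z$ tuples of variables, there is a number $V$ with the following
property. There are no $b_0, \ldots, b_V$ such that every
$E \subseteq \{0,\ldots,V\}$ has the form $\{ j : \psi(a;b_j) \}$ for some
$a$. This depends only on the theory $\Th(\M)$. See \cite{Simon} for
background and examples.

For a nonempty set $S$, the structure $\M^S$ has a sort for each sort of
$\M$, consisting of all functions from $S$ to that sort. Its language,
$L^O$, has two kinds of relations:
\begin{itemize}
\item for each formula $\varphi$ of $L$, the relation
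  $[\varphi](\bar f)$, which says that $\varphi(\bar f(x))$ holds for
  every $x$ in $S$;
\item for functions $b$ from $S$ to $\Gamma$, the relation $\Bd(b)$,
  which says that $b$ is bounded.
\end{itemize}

Let us see what can be said when $\M$ expands the real field and $\Gamma$
is $[0,\infty)$. Bounded functions serve in place of constants, so that
$f = g + O(h)$ is expressed by
\[
\exists b \, \bigl(\Bd(b) \land [\, |f-g| \leq b|h| \,]\bigr).
\]
Conversely, $\Bd(b)$ is $b = O(1)$. The relations $[\varphi]$ can be
recovered from the pointwise operations of a structure like the real
field or the real exponential field, since the primitive idempotents $e$
of $\R^S$ correspond to the points of $S$, and $e\R^S \cong \R$. So in
those cases $L^O$ is just the usual language of big O notation.

If $S \subseteq [1,\infty)$ and $\iota$ names the function $x \mapsto x$,
then $\varphi$ holds \emph{eventually} when
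$\exists b \, (\Bd(b) \land [\iota > b \to \varphi])$. The assertion
$f = o(g)$ says that for every bounded $b$, eventually $b|f| \leq |g|$.
With exponentiation we can express $f = x^{O(1)}$, $f = x^{o(1)}$, and
bounds up to powers of a logarithm. The hypothesis of the second
inference in the introduction says that $f = O(\iota^{1/(1+b)})$ for
every bounded $b$. We can also quantify over subsets of $S$, through
their characteristic functions. This allows implied constants that depend
on a parameter: for $k : S \to \N$, the assertion $f = O_k(g)$ says that
$f = O(g)$ on every set on which $k$ is bounded.

%=========================================================================

\section{Comparing orders of magnitude}
\label{magnitude:section}

Nothing in this section requires NIP. A \emph{control function} is a
nondecreasing $H : \Gamma \to \Gamma$ with $H(t) \geq t$. A definable
control function is called a \emph{modulus}. Moduli are closed under
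composition and pointwise maximum. Say that $s$ and $t$ are
\emph{$H$-close} if $s \leq H(t)$ and $t \leq H(s)$. Tuples are $H$-close
if they are so in each coordinate. Sets are $H$-close if every point of
either one is $H$-close to a point of the other.

It helps to read an assertion like (\ref{normal:eq}) as a game. Our first
lemma says that, in a monotone game, the winner can follow a single
modulus.

\begin{lemma}
\label{strategy:lemma}
Suppose the sentence $Q_1 t_1 \cdots Q_l t_l \, \theta(\bar t)$ holds in
$\M$, where the $t_j$ range over $\Gamma$. Suppose $\theta$ remains true
when an existential variable is increased or a universal variable is
decreased. Then there is a modulus $\mu$ such that $\theta(\bar t)$ holds
whenever each existential $t_j$ is at least $\mu(d)$, where $d$ is the
largest of $0$ and the universal variables preceding $t_j$.
\end{lemma}

\begin{proof}
Use induction on $l$. If $Q_l$ is universal, apply the inductive
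hypothesis to $\forall t_l \, \theta$. Otherwise, let $\mu_0$ be the
modulus for $\exists t_l \, \theta$, and let $\mu_1(t) = \mu_0(t+1)$.
Given values $\bar d$ for the universal variables, let $\bar c_i(\bar d)$
be the least values that $\mu_i$ allows for the existential variables
other than $t_l$. Define
\[
g(\bar d) = \inf \{ t : \theta(\bar c_1(\bar d), \bar d, t) \}.
\]
Consider a cube $\prod_i [e_i, e_i + 1]$, with top corner $\bar d^*$. For
every $\bar d$ in the cube we have $\bar d \leq \bar d^*$ and
$\bar c_1(\bar d) \geq \bar c_0(\bar d^*)$. So any $t$ satisfying
$\theta(\bar c_0(\bar d^*), \bar d^*, t)$ bounds $g$ on the cube. By the
induction principle, applied to one coordinate at a time, $g$ is bounded
on every bounded set. Take $\mu(t)$ to be the larger of $\mu_1(t)$ and
$1 + \sup\{ g(\bar d) : \mbox{all } d_i \leq t \}$.
\end{proof}

Let $\M^*$ be a $(|L| + \aleph_0)^+$-saturated elementary extension of
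$\M$. Until the end of Section~\ref{cell:section}, definable sets are
evaluated in $\M^*$. Write $s \ll t$ if $\mu(s) < t$ for every modulus
$\mu$, and $s \approx t$ if $s$ and $t$ are $\mu$-close for some modulus
$\mu$. Then $\approx$ is an equivalence relation with convex classes.
Call the class $[s]$ the \emph{galaxy} of $s$. The galaxies form a linear
order $G$, with least element $[0]$, in which $[s] < [t]$ if and only if
$s \ll t$. By saturation, $G$ is dense and has no greatest element. For
$Z \subseteq \Gamma^n$, let $[Z]$ denote its image in $G^n$.

A \emph{pattern} of height $k$ is a map
$p : \{1,\ldots,n\} \to \{0,\ldots,k\}$ that takes each of the values
$1,\ldots,k$. A tuple $\bar\gamma$ in $G^n$ \emph{has pattern $p$} if
$\gamma_i = \delta_{p(i)}$ for some
$[0] = \delta_0 < \delta_1 < \cdots < \delta_k$. Let
$\Bx_p(\bar c,\bar d)$ be the set of $\bar s \in \Gamma^n$ such that
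\[
s_i \leq c_0 \mbox{ if } p(i) = 0, \qquad
d_{p(i)} < s_i \leq c_{p(i)} \mbox{ if } p(i) > 0.
\]
Say that a definable set $Z \subseteq \Gamma^n$ \emph{realizes} $p$ if
\[
\exists c_0 \, \forall d_1 \, \exists c_1 \cdots \forall d_k \,
\exists c_k \; \bigl(Z \cap \Bx_p(\bar c,\bar d) \neq \emptyset\bigr).
\]
This is a sentence of $L$.

\begin{lemma}
\label{pattern:lemma}
If $Z \subseteq \Gamma^n$ is definable and $\bar\gamma \in G^n$ has
pattern $p$, then $\bar\gamma \in [Z]$ if and only if $Z$ realizes $p$.
In particular, membership in $[Z]$ depends only on the pattern.
\end{lemma}

\begin{proof}
Suppose $Z$ realizes $p$, and let $\mu$ be given by
Lemma~\ref{strategy:lemma}. Choose $d_j$ in $\delta_j$, and put
$c_0 = \mu(0)$ and $c_j = \mu(d_j)$. The resulting box contains a point
of $Z$, and the galaxies of that point are $\bar\gamma$.

Suppose $Z$ does not realize $p$. Applying Lemma~\ref{strategy:lemma} to
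the negated sentence gives a modulus $\mu$ such that the box misses $Z$
whenever $d_j \geq \mu(\max_{i<j} c_i)$ for all $j$. Let $\bar s$ be any
tuple with galaxies $\bar\gamma$. Put $c_j = \max\{ s_i : p(i) = j\}$,
with $\max \emptyset = 0$, and $d_j = \mu(c_{j-1})$. This box contains
$\bar s$, so $\bar s \notin Z$.
\end{proof}

\begin{corollary}
\label{cover:corollary}
For every definable $Z \subseteq \Gamma^n$ there is a modulus $\mu$ such
that each point of $Z$ is $\mu$-close to a tuple
$(u_{p(1)}, \ldots, u_{p(n)})$, where $Z$ realizes $p$ and
$0 = u_0 \leq u_1 \leq \cdots \leq u_k$.
\end{corollary}

\begin{proof}
Given $\bar s \in Z$, let $p$ be the pattern of $[\bar s]$, and for
$j > 0$ let $u_j$ be any $s_i$ with $p(i) = j$. This works for some
modulus. By saturation, one modulus works for all $\bar s$.
\end{proof}

%=========================================================================

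\section{A cell decomposition at large scales}
\label{cell:section}

Lemma~\ref{pattern:lemma} describes sets defined without parameters. We
now show that, under NIP, parameters contribute only boundedly many
distinguished galaxies.

Fix $n \geq 1$ and $N$. A \emph{cell} $C$ is specified by a number
$q \leq n+N$, indices $0 = j_0 < \cdots < j_N \leq q$, and a map
$e : \{1,\ldots,n\} \to \{0,\ldots,q\}$. For
$w_0 \leq \cdots \leq w_N$ in any linear order, put
\[
C(\bar w) = \{ (u_{e(1)}, \ldots, u_{e(n)}) :
u_0 \leq \cdots \leq u_q \mbox{ and } u_{j_l} = w_l \mbox{ for all } l \}.
\]
A \emph{shape} $\tau$ is a set of cells, and $\tau(\bar w)$ is the union
of the sets $C(\bar w)$ for $C \in \tau$. There are only finitely many
shapes for given $n$ and $N$.

\begin{lemma}
\label{shape:lemma}
If the weakly increasing tuples $\bar w$ and $\bar w'$ are $H$-close, so
are $\tau(\bar w)$ and $\tau(\bar w')$. Moreover,
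$[\tau(\bar w)] = \tau([\bar w])$.
\end{lemma}

\begin{proof}
Given $\bar u$ as in the definition of $C(\bar w)$, put
$u'_{j_l} = w'_l$. For $j_l < j < j_{l+1}$, let $u'_j$ be the point of
$[w'_l, w'_{l+1}]$ nearest to $u_j$, and for $j > j_N$ use
$[w'_N,\infty)$. If $u_j$ is raised, then
$u'_j = w'_l \leq H(w_l) \leq H(u_j)$. If it is lowered, then
$u_j \leq w_{l+1} \leq H(w'_{l+1}) = H(u'_j)$. This proves the first
claim. For the second, the inclusion from left to right is clear. For the
converse, lift a weakly increasing tuple of galaxies to a weakly
increasing tuple in $\Gamma$, and apply the first claim with $H$ a
modulus.
\end{proof}

\begin{theorem}
\label{cell:theorem}
Suppose $\M$ is NIP. Let $R \subseteq X \times \Gamma^n$ be definable,
with fibers $R_a \subseteq \Gamma^n$. Then there are a modulus $\mu$ and
definable functions $0 = \sigma_0 \leq \cdots \leq \sigma_N$ from $X$ to
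$\Gamma$ such that, for every $a \in X$, the set $R_a$ is $\mu$-close to
$\tau(\bar\sigma(a))$ for some shape $\tau$.
\end{theorem}

For example, in the real field, let $R_a = \{ (s,as) : s \geq 0 \}$ for
$a \geq 1$. With $\mu(t) = t^2+1$, this line is $\mu$-close to
\[
\{ (0,t) : t \leq a \} \cup \{ (s,a) : s \leq a \} \cup
\{ (s,s) : s \geq a \}.
\]
Note that, once $\mu$ and $\bar\sigma$ are given, the conclusion of the
theorem is a sentence of $L$. So we may prove it in $\M^*$.

\begin{proof}
In this proof, a \emph{box} is a product of $n$ closed intervals, its
\emph{sides}. Say that $s$ is \emph{deep} in $[b,c]$ if $s \ll c$ and
either $b = 0$ or $b \ll s$. A tuple is deep in a box if each coordinate
is deep in the corresponding side.

\medskip\noindent
\emph{Step 1. If $[\bar t] \notin [R_a]$, then $\bar t$ is deep in a box
that misses $R_a$.} Given a modulus $\mu$, put $c_i = \mu(t_i)+1$. If
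$t_i \approx 0$, put $b_i = 0$. Otherwise, the induction principle gives
a $b_i$ with $\mu(b_i) < t_i \leq \mu(b_i+1)$. Every point of
$\prod_i [b_i,c_i]$ has galaxies $[\bar t]$, so this box misses $R_a$.
Since $\mu$ was arbitrary, saturation gives the required box. It follows
that $[R_a]$ is closed in $G^n$, for the product of the order topologies.

\medskip\noindent
\emph{Step 2. There are few intervals in which moving coordinates can
affect membership in $[R_a]$.} Call $[u,v]$ \emph{active} for $a$ if
$0 \ll u$ and there are a point $\bar s \in R_a$, a box $K$ missing
$R_a$, a nonempty $P \subseteq \{1,\ldots,n\}$, and $b,c$ with
$u \leq b \ll c \leq v$, such that:
\begin{itemize}
\item for $i \in P$, we have $s_i \in [u,v]$, and the $i$th side of $K$
  is $[b,c]$;
\item for $i \notin P$, we have $s_i \ll u$ or $v \ll s_i$, and $s_i$ is
  deep in the $i$th side of $K$.
\end{itemize}
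Let $V$ be the bound that NIP provides for the formula ``$R_a$ meets the
box with endpoints $z$,'' and let $N = (6n+1)(V+1)$. We claim that no $a$
has active intervals $[u_1,v_1], \ldots, [u_N,v_N]$ with
$v_j \ll u_{j+1}$ for all $j < N$.

Suppose otherwise, and let $\bar s^j, K_j, P_j, b^j, c^j$ be the
witnesses. The images $I_j \subseteq G$ of the intervals are disjoint,
and omit $[0]$. Associate with $j$ the $3n$ galaxies of the coordinates
of $\bar s^j$ and the endpoints of $K_j$. Join distinct indices $j$ and
$j'$ if a galaxy associated with one lies in the interval of the other.
Any $q$ indices span at most $3nq$ edges, so one of them has at most $6n$
neighbors among the rest. Choosing greedily, we get a set $J$ of $V+1$
indices, no two of which are joined.

For $j \in J$, form a tuple $\bar t^j$ from $\bar s^j$ by moving the
coordinates in $P_j$ so that $b^j \ll t^j_i \ll c^j$, while preserving
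the order and equality relations among their galaxies. This is possible
because $G$ is dense. Then $\bar t^j$ is deep in $K_j$. Choose a box
$K'_j$ such that $\bar t^j$ is deep in $K'_j$, and the endpoints of each
side of $K'_j$ are deep in the corresponding side of $K_j$.

Now let $E$ be any subset of $J$. Let $\bar z$ list the coordinates of
$\bar s^j$ for $j \in E$, and the endpoints of $K_j$ for
$j \in J \setminus E$, omitting lower endpoints that are equal to $0$.
Regard any tuple of this length as specifying points and boxes in the
same way, with the omitted endpoints still $0$. Let $Z$ be the set of
tuples for which some fiber $R_{a'}$ contains all the points and misses
all the boxes. Then $Z$ is definable, and $\bar z \in Z$.

For $j \in E$, the only entries of $\bar z$ with galaxies in $I_j$ are
the $s^j_i$ with $i \in P_j$. Hence replacing $\bar s^j$ by $\bar t^j$,
for every $j \in E$, does not change the pattern of $[\bar z]$. By
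Lemma~\ref{pattern:lemma}, some tuple in $Z$ has the same galaxies as the
modified tuple. Let $R_{a'}$ be a corresponding fiber. For $j \in E$, it
contains a point with galaxies $[\bar t^j]$, and so meets $K'_j$. For
$j \in J \setminus E$, it misses a box that contains $K'_j$. Since the
boxes $K'_j$ do not depend on $E$, this contradicts the choice of $V$.

\medskip\noindent
\emph{Step 3. Defining the functions $\sigma_j$.} For a modulus $\nu$,
define \emph{$\nu$-active} by replacing each condition $y \ll z$ in the
definition of ``active,'' including those in ``deep,'' by $\nu(y) < z$.
This is a definable condition. The relation $\ll$ occurs only positively,
so Step~2 and saturation give a $\nu$ such that no $a$ has $N$ intervals
that are $\nu$-active and satisfy $\nu(v_j) < u_{j+1}$.

Put $\sigma_0(a) = 0$. Given $\sigma_j(a)$, let
\[
D_j = \{ v : [u,v] \mbox{ is $\nu$-active for $a$, for some }
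u > \nu(\sigma_j(a)+1) \}.
\]
Let $\sigma_{j+1}(a) = \inf D_j$ if $D_j$ is nonempty, and
$\sigma_{j+1}(a) = \sigma_j(a)$ otherwise. If $D_0, \ldots, D_{N-1}$ were
all nonempty, we could choose $v_j \in D_{j-1}$ with
$v_j \leq \sigma_j(a)+1$ for $j = 1,\ldots,N$, contrary to the choice of
$\nu$. So one of them is empty, and hence so is $D_N$.

Suppose $[u,v]$ is active for $a$. Since $D_N$ is empty, there is a least
$j \leq N$ with $u \leq \nu(\sigma_j(a)+1)$. Either $j = 0$ or
$v \in D_{j-1}$, and in both cases $\sigma_j(a) \leq v$. Thus every
active interval satisfies
\begin{equation}
\label{pierce:eq}
[u] \leq [\sigma_j(a)] \leq [v] \quad \mbox{for some } j \leq N.
\end{equation}

\medskip\noindent
\emph{Step 4. Describing $[R_a]$.} Fix $a$, and call the galaxies
$[\sigma_j(a)]$ \emph{marked}. Say that two tuples in $G^n$ are
\emph{alike} if their coordinates are ordered in the same way, both among
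themselves and relative to the marked galaxies. We claim that $[R_a]$ is
a union of classes of alike tuples.

One can pass between alike tuples by finitely many moves of the following
kind. Take a block $P$ of coordinates with a common value $\delta$, and
change this value to $\delta'$, where the closed interval between
$\delta$ and $\delta'$ contains no marked galaxy and no coordinate
outside $P$. (First raise the blocks that have to go up, starting with
the highest. Then lower those that have to go down, starting with the
lowest.)

Suppose such a move leads from $[\bar s]$, with $\bar s \in R_a$, to
$[\bar t] \notin [R_a]$. We can assume that $t_i = s_i$ for $i \notin P$,
and that the $t_i$ with $i \in P$ are equal. By density, choose $u$ and
$v$ so that $\delta$ and $\delta'$ lie strictly between $[u]$ and $[v]$,
and the closed interval from $[u]$ to $[v]$ still contains no marked
galaxy and no coordinate outside $P$. Since $[0]$ is marked, $0 \ll u$.
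By Step~1, $\bar t$ is deep in a box that misses $R_a$. Replace each of
its sides indexed by $P$ with the intersection of those sides and
$[u,v]$. This witnesses that $[u,v]$ is active, contradicting
(\ref{pierce:eq}). The claim follows.

The closure of a class of alike tuples is $C([\bar\sigma(a)])$ for a cell
$C$. To obtain $C$, take a tuple in the class, and list the $N+1$ marked
galaxies together with its distinct unmarked coordinates in weakly
increasing order. Taking the closure makes the strict inequalities weak,
because $G$ is dense and has no greatest element. Since $[R_a]$ is
closed, it is therefore $\tau([\bar\sigma(a)])$ for some shape $\tau$.

By Lemma~\ref{shape:lemma}, $R_a$ and $\tau(\bar\sigma(a))$ have the same
image in $G^n$. They are then $\mu$-close for some modulus $\mu$, since
otherwise saturation would give a point of one whose galaxies do not
occur in the other. As there are finitely many shapes, another use of
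saturation gives a single $\mu$ that works for every $a$.
\end{proof}

%=========================================================================

\section{Two combinatorial lemmas}
\label{combinatorial:section}

We now return to $\M$, and consider arbitrary functions with values in
$\Gamma$. Identify $\N$, as an ordered set, with a strictly increasing
cofinal sequence in $\Gamma$ that starts at $0$.

Two functions $g, g' : S \to \Gamma$ are \emph{equivalent} if they are
bounded on the same subsets of $S$. This holds if and only if there is a
control function $H$ such that $g(x)$ and $g'(x)$ are $H$-close for all
$x$. To construct $H$, choose, for each $t \in \N$, a bound for $g$ on
$\{ g' \leq t \}$ and for $g'$ on $\{ g \leq t \}$. Rounding up shows
that every function is equivalent to one with values in $\N$.

A \emph{system} on $S$ is a tuple $A = (\chi, g_1, \ldots, g_n)$, where
$\chi$ maps $S$ to a finite set $\Lambda$ of \emph{colors}, $n \geq 1$,
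and each $g_i$ maps $S$ to $\Gamma$. We regard $A$ as a map from $S$ to
$\Lambda \times \Gamma^n$, and compare systems only when they have the
same $\Lambda$ and $n$. Two systems on $S$ are \emph{equivalent} if their
colorings are equal and their corresponding functions are equivalent. An
\emph{embedding} of $A'$ in $A$ is an injection $\pi$ between the
underlying sets such that $A \circ \pi$ is equivalent to $A'$. An
\emph{isomorphism} is a bijective embedding.

A \emph{triple} $(\lambda,p,\kappa)$ consists of a color, a pattern of
some height $k$, and a cardinal $\kappa \in \{1,\aleph_0,\aleph_1\}$. It
is \emph{trivial} if $k = 0$ and $\kappa = 1$. The system $A$
\emph{realizes} the triple if
\begin{equation}
\label{realize:eq}
\exists c_0 \, \forall d_1 \, \exists c_1 \cdots \forall d_k \,
\exists c_k \; \exists^{\geq\kappa} x \;
\bigl(\chi(x) = \lambda \land \bar g(x) \in \Bx_p(\bar c,\bar d)\bigr).
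\end{equation}
For $m \geq 1$, the \emph{$m$-type} of $A$ consists of the set of triples
that it realizes, together with the numbers
$\min(m, |\chi^{-1}(\lambda)|)$. For given $\Lambda$, $n$, and $m$, there
are finitely many $m$-types. We will use four observations.
\begin{enumerate}
\item[(a)] By monotonicity, the constants in (\ref{realize:eq}) can be
  restricted to $\N$. If (\ref{realize:eq}) holds, fix a winning
  strategy, and let $H(t) \geq t$ bound its responses to the finitely
  many plays with all $d_j \leq t$. Then for every
  $0 = u_0 \leq \cdots \leq u_k$ in $\N$, there are at least $\kappa$
  points $x$ of color $\lambda$ with
  $u_{p(i)} \leq g_i(x) \leq H(u_{p(i)})$ for all $i$.
\item[(b)] Isomorphic systems have the same $m$-type. If the functions
  are $H$-close, a winning strategy is transferred by responding to $d_j$
  as though it were $H(d_j)$, and applying $H$ to the responses.
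\item[(c)] Adding or deleting finitely many points does not affect which
  nontrivial triples are realized. This is clear if $\kappa$ is infinite.
  If $k > 0$, one can take $d_k$ to exceed all the values at those
  points.
\item[(d)] Two $\N$-valued systems have the same $m$-type if, over each
  element of $\Lambda \times \N^n$, their fibers have the same size or
  are both uncountable. In particular, the $m$-type is unchanged if we
  \emph{trim} a system, by cutting each uncountable fiber down to size
  $\aleph_1$.
\end{enumerate}

The \emph{standard system} for $(\lambda,p,\kappa)$ has as its points the
pairs $(\bar u,\alpha)$, where $0 = u_0 \leq \cdots \leq u_k$ are in $\N$
and $\alpha < \kappa$. Every point has color $\lambda$, and
$g_i(\bar u,\alpha) = u_{p(i)}$. This system realizes its triple. It is a
single point if the triple is trivial, and is infinite otherwise.

\begin{lemma}
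\label{classify:lemma}
Let $A$ be a system on an infinite set of size at most $\aleph_1$, in
which all points have the same color. Then $A$ is isomorphic to the
disjoint union $A^\circ$ of the standard systems for the nontrivial
triples that $A$ realizes, each taken once.
\end{lemma}

\begin{proof}
We can assume that $A$ is $\N$-valued, and we omit the color from the
notation.

First, we show that any finite disjoint union of standard systems for
triples realized by $A$, with repetitions allowed, embeds in $A$. Assign
to each point $(\bar u,\alpha)$ a set of candidate images, as follows.
\begin{itemize}
\item If $\kappa$ is infinite, use the points that (a) provides for
  $\bar u$.
\item If $\kappa = 1$ and $k > 0$, use all the points that (a) provides
  for the tuples $(u_0,\ldots,u_{k-1},v)$ with $v \geq u_k$. There are
  infinitely many of these.
\item If the triple is trivial, use all the points of $A$.
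\end{itemize}
Any choice of candidates preserves the functions up to equivalence. In
the second case, when $p(i) = k$, this holds because $g_i \geq u_k$ at
the image, and $u_k$ is bounded only on finite subsets of the standard
system. To make the choice injective, proceed by recursion. Treat the
points of the countable standard systems first, in order type at most
$\omega$, and then the others, in order type $\omega_1$. An unused
candidate is always available.

Next, we show that $A$ embeds in some such union. Let $Z_1$,
$Z_{\aleph_0}$, and $Z_{\aleph_1}$ be the sets of values of $\bar g$ whose
fibers are, respectively, finite and nonempty, countably infinite, and
uncountable. If $Z_\kappa$ realizes $p$, then $A$ realizes $(p,\kappa)$.
Apply Corollary~\ref{cover:corollary} to $Z_\kappa$, in the structure
$(\Z,+,<,Z_\kappa)$ with sort of bounds $\N$. This partitions the
underlying set of $A$ into finitely many pieces, indexed by realized
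pairs $(p,\kappa)$. On each piece there is a map $x \mapsto \bar u(x)$,
with $0 = u_0 \leq \cdots \leq u_k$, such that $g_i(x)$ is uniformly
close to $u_{p(i)}(x)$. In particular, each value of $\bar u$ comes from
only finitely many values of $\bar g$.

If $\kappa$ is infinite, the fibers of $\bar u$ have size at most
$\kappa$, so the piece embeds in the standard system for $(p,\kappa)$. If
$\kappa = 1$, the fibers are finite. Then for $k = 0$ the piece is
finite, and embeds in a union of single points. For $k > 0$, increase the
values $u_k(x)$ to make them distinct. Both the old and the new $u_k$ are
bounded only on finite sets, so they are equivalent, and again we have an
embedding.

Let $\Sigma$ be the union just obtained. It is infinite, so $A$ realizes
a nontrivial triple, and $A^\circ$ is infinite. Moreover, $A^\circ$
realizes every triple used in $\Sigma$. By the first part, $\Sigma$
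embeds in $A^\circ$, and $A^\circ$ embeds in $A$. Thus each of $A$ and
$A^\circ$ embeds in the other. The Cantor--Bernstein construction gives a
bijection that agrees with one embedding on part of its domain, and with
the inverse of the other on the rest. Since a function that is bounded on
two sets is bounded on their union, this bijection is an isomorphism.
\end{proof}

By Lemma~\ref{classify:lemma}, (c), and (d), a color class of any system
is infinite if and only if a nontrivial triple of that color is realized.
The next lemma lets us copy additional functions from one system to
another.

\begin{lemma}
\label{copy:lemma}
Let $A$ and $A'$ be systems on $S$ and $S'$ with the same $rm$-type, and
let $B$ be any system on $S$ with at most $r$ colors. Then there is a map
$\pi : S' \to S$ such that $A \circ \pi$ is equivalent to $A'$, and
$B \circ \pi$ has the same $m$-type as $B$.
\end{lemma}

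\begin{proof}
We can assume that all three systems are $\N$-valued. We define $\pi$
from each color class $C'$ of $A'$ to the corresponding class $C$ of $A$.
These are both finite or both infinite.

Suppose they are finite. If $|C| = |C'|$, use any bijection. Otherwise,
both have size at least $rm$, so some $B$-color occurs at least $m$ times
in $C$. We can then choose $\pi$ so that each $B$-color occurs in $C$ and
in $C'$, under $B \circ \pi$, either equally often or at least $m$ times
in both.

Suppose they are infinite. Let $C_0 \subseteq C$ be obtained by trimming
the fibers of the pair $(A,B)$, and let $C'_0 \subseteq C'$ be obtained by
trimming those of $A'$. By (d) and Lemma~\ref{classify:lemma}, there is
an isomorphism $\pi$ from the restriction of $A'$ to $C'_0$ onto the
restriction of $A$ to $C_0$. If $x \in C' \setminus C'_0$, then the
$A'$-fiber of $x$ has uncountably many points in $C'_0$, and $\pi$ sends
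uncountably many of these into a single fiber of $B$. Choose one such
point $x_0$, and put $\pi(x) = \pi(x_0)$. This gives no new pairs of
values $(A'(x), A(\pi(x)))$, so $A \circ \pi$ is equivalent to $A'$ on
$C'$. Also, corresponding fibers of $B$ on $C$ and of $B \circ \pi$ on
$C'$ have the same size or are both uncountable.

It follows that $A \circ \pi$ is equivalent to $A'$. By (c) and (d), $B$
and $B \circ \pi$ realize the same nontrivial triples. By construction,
their color classes have the same sizes up to the threshold $m$.
\end{proof}

A \emph{reduct} of a system is obtained by merging colors and omitting
functions. Taking $B$ to be a reduct of $A$ in Lemma~\ref{copy:lemma}, we
see that the $rm$-type of a system determines the $m$-type of each reduct
with at most $r$ colors.

%=========================================================================

\section{A decision procedure}
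\label{procedure:section}

A tuple $\bar f$ in $\M^S$ is a map from $S$ to a product $X$ of sorts of
$\M$. If $\Delta$ is a system on $X$, then $\Delta \circ \bar f$ is a
system on $S$. Call $\Delta$ \emph{definable} if its color classes and
functions are. In statements about computability, we assume that $L$ is a
computable language.

\begin{theorem}
\label{main:theorem}
Suppose $\M$ is NIP. For every formula $\Phi(\bar f)$ of $L^O$, there are
a definable system $\Delta$, a number $m$, and a set $W$ of $m$-types
such that, for every nonempty set $S$ and every $\bar f$ in $\M^S$,
\[
\M^S \models \Phi(\bar f) \quad \Longleftrightarrow \quad
\mbox{the $m$-type of $\Delta \circ \bar f$ is in $W$.}
\]
These data can be computed from $\Phi$ with an oracle for $\Th(\M)$. The
same data work for every model of $\Th(\M)$ whose sort of bounds has a
countable cofinal subset.
\end{theorem}

Before giving the proof, let us draw some conclusions. An $m$-type is
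specified by finitely many assertions of the form (\ref{normal:eq}), so
we have the promised elimination of quantifiers.

\begin{corollary}
\label{normal:corollary}
If $\M$ is NIP, then every formula of $L^O$ is equivalent, uniformly in
$S$, to a Boolean combination of assertions of the form
(\ref{normal:eq}).
\end{corollary}

If $\Phi$ is a sentence, then $X$ is a single point, and
$\Delta \circ \bar f$ is constant. Its color $\lambda$ can be read off
from $\Th(\M)$. It realizes exactly those triples $(\lambda,p,\kappa)$ for
which $p$ has height $0$ and $\kappa \leq |S|$. In the other direction, a
sentence $\varphi$ holds in $\M$ if and only if $[\varphi]$ holds in
$\M^S$. Hence:

\begin{corollary}
\label{decide:corollary}
If $\M$ is NIP and $S$ is nonempty, then $\Th(\M^S)$ is Turing equivalent
to $\Th(\M)$. For infinite $S$, it depends only on $\Th(\M)$ and on
whether $S$ is countable.
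\end{corollary}

The last distinction is needed. A subset of $S$ is finite if and only if
every function is bounded on it, and $S$ is countable if and only if some
function is bounded only on finite sets.

\begin{corollary}
The theory of $\M^S$ is decidable when $\M$ is any of the following:
\begin{enumerate}
\item a real closed field with a countable cofinal subset;
\item the real field with a predicate for $2^{\Z}$;
\item the valued field $\Q_p$, with $\Gamma$ the nonnegative part of the
  value group.
\end{enumerate}
\end{corollary}

Indeed, these structures are decidable by \cite{Tarski}, \cite{vdD85},
and \cite{AK}, respectively. The second is NIP by \cite{GH}, and the
others are treated in \cite[Appendix A]{Simon}. In the third case, the
$p$-adic relation $f = O(g)$ says that $v(f) + b \geq v(g)$ for some
bounded $b$.

\begin{proof}[Proof of Theorem~\ref{main:theorem}]
We begin by showing how to compute the types that can occur. Let $\Delta$
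be a definable system on a set $Y$. Call a triple $(\lambda,p,\kappa)$
\emph{admissible} if $\Delta$ itself realizes $(\lambda,p,1)$. This is a
sentence of $L$. A \emph{sample} is a nonempty finite disjoint union of
standard systems for admissible triples.

Every sample is equivalent to $\Delta \circ F$ for some map $F$ into $Y$:
let $F(\bar u,\alpha)$ be a point that observation (a) provides for
$\bar u$. Conversely, let $F$ be any map from a nonempty set to $Y$.
Every triple realized by $\Delta \circ F$ is admissible. Round up, trim,
apply Lemma~\ref{classify:lemma} to each infinite color class, and cut
each finite class down to at most $m$ points. This shows that
$\Delta \circ F$ has the same $m$-type as a sample in which each standard
system occurs at most $m$ times. There are finitely many such samples,
and the oracle lets us list them.

The $m$-type of a sample, or of any of its reducts, is computable. Within
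each standard system, a box determines a set of tuples $\bar u$, uniformly
definable in $(\N,<)$. The number of points in the box, as far as
(\ref{realize:eq}) is concerned, depends only on the cardinal $\kappa$ of
that standard system and on whether this set is empty, bounded, or
unbounded. So each instance of (\ref{realize:eq}) becomes a sentence in
the decidable theory of $(\N,<)$.

Now suppose $\Delta_1$ and $\Delta_2$ are definable systems on $Y$, and
$m_1$ and $m_2$ are given. Form the \emph{joint system} $\Delta$, whose
colors are pairs of colors and whose functions are those of both. By the
remark after Lemma~\ref{copy:lemma}, we can compute an $m$ such that the
$m$-type of $\Delta \circ F$ determines the $m_i$-type of
$\Delta_i \circ F$ for $i = 1,2$. Using samples, we can then list all the
combinations of these three types that occur.

With this in hand, we use induction on $\Phi$. For $[\varphi](\bar f)$,
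color each point according to the truth value of $\varphi$, and use the
single function $0$. The formula says that one color class is empty. For
$\Bd(b)$, use one color and the identity function on $\Gamma$. The
formula says that the triple of height $1$ with $\kappa = 1$ is not
realized. Dummy variables are handled by composing with a projection. For
a negation, complement $W$. For a conjunction, use the joint system, and
compute $W$ from the list just described.

It remains to treat $\exists g \, \Psi(\bar f,g)$. Suppose $\Psi$ has the
data $\Delta'$, $m$, and $W'$, where $\Delta' = (\chi',\bar\rho)$ is a
system on $X \times Y$ with $r$ colors. For each of these colors
$\lambda$ and each $a \in X$, let
\[
R^\lambda_a = \{ \bar\rho(a,y) : y \in Y \mbox{ and }
\chi'(a,y) = \lambda \}.
\]
Theorem~\ref{cell:theorem} gives functions $\bar\sigma^\lambda$ for each
of the families $R^\lambda$, and a modulus $\mu$, which we can take to be
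common to all of them. We can find these by searching through formulas,
since the assertion that they work is a sentence of $L$. Let $\Delta$ be
the system on $X$ whose functions are all the $\sigma^\lambda_j$. The
color of $a$ lists, for each $\lambda$, the first shape $\tau$ for which
$R^\lambda_a$ is $\mu$-close to $\tau(\bar\sigma^\lambda(a))$. This system
is definable.

We claim that the truth of $\exists g \, \Psi(\bar f,g)$ depends only on
the $rm$-type of $\Delta \circ \bar f$. Suppose $\Psi(\bar f,g)$ holds in
$\M^S$, and suppose $\bar f'$ is a tuple in $\M^{S'}$ such that
$\Delta \circ \bar f'$ and $\Delta \circ \bar f$ have the same $rm$-type.
Apply Lemma~\ref{copy:lemma} with
\[
A = \Delta \circ \bar f, \qquad A' = \Delta \circ \bar f', \qquad
B = \Delta' \circ (\bar f,g).
\]
We get a map $\pi : S' \to S$, and a control function $H$ witnessing the
equivalence of $A \circ \pi$ and $A'$.

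Given $x \in S'$, put $a = \bar f(\pi(x))$, $y = g(\pi(x))$,
$a' = \bar f'(x)$, and $\lambda = \chi'(a,y)$. The points $a$ and $a'$
have the same $\Delta$-color, so they are assigned the same shape $\tau$
for $\lambda$. By Lemma~\ref{shape:lemma}, consecutive sets in the list
\[
R^\lambda_a, \quad \tau(\bar\sigma^\lambda(a)), \quad
\tau(\bar\sigma^\lambda(a')), \quad R^\lambda_{a'}
\]
are $\mu$-close, $H$-close, and $\mu$-close, respectively. So there is a
$y' \in Y$ such that $\chi'(a',y') = \lambda$ and $\bar\rho(a',y')$ is
$(\mu \circ H \circ \mu)$-close to $\bar\rho(a,y)$. Put $g'(x) = y'$.
Then $\Delta' \circ (\bar f',g')$ is equivalent to $B \circ \pi$, and so
has the same $m$-type as $B$. That type is in $W'$, so $\Psi(\bar f',g')$
holds. This proves the claim.

Let $W$ consist of the $rm$-types of $\Delta \circ \bar f$, for all $S$,
$\bar f$, and $g$ such that the $m$-type of $\Delta' \circ (\bar f,g)$ is
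in $W'$. By the claim, $\Delta$, $rm$, and $W$ are as required. We can
compute $W$ by viewing $\Delta$ as a system on $X \times Y$ and listing
the combinations of types that occur for $\Delta$ and $\Delta'$.

Every choice in this construction depends only on $\Th(\M)$, which gives
the last assertion of the theorem.
\end{proof}

%=========================================================================

\section{Handling named functions}
\label{named:section}

The ``eventually'' reading of big O, little o notation, and comparisons
with functions like $x \log x$ all require a name for the independent
variable. Since Theorem~\ref{main:theorem} applies to formulas with free
variables, we only need to compute the relevant types.

Recall that an expansion of the real field is \emph{o-minimal} if every
subset of $\R$ definable with parameters is a finite union of points and
intervals. Such a structure is NIP \cite[Appendix A]{Simon}, and every
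definable function from $\R$ to $\R$ is eventually monotone \cite{vdD98}.

\begin{theorem}
\label{named:theorem}
Let $\M$ be an o-minimal expansion of the real field. Let $S$ be either
$\N$ or a nonempty definable subset of $\R^l$, and let $\bar\iota$ be the
tuple of coordinate functions on $S$. Then the theory of
$(\M^S,\bar\iota)$ is Turing equivalent to $\Th(\M)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main:theorem}, it suffices to compute the $m$-type of
$\Delta \circ \bar\iota$ for a given definable system
$\Delta = (\chi,\bar\sigma)$.

Suppose $S$ is definable. A subset of $\R^l$ that is definable with
parameters is infinite if and only if one of its coordinate projections
contains an interval, in which case it is uncountable. So every
quantifier $\exists^{\geq\kappa} x \in S$ that we need can be expressed
in $L$, and the type is determined by finitely many sentences of $L$.

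Suppose $S = \N$. Search for an integer $n_0$ such that $\chi$ has a
constant value $\lambda$ on $[n_0,\infty)$, and compute the colors of the
smaller natural numbers. Each $\sigma_i$ is either eventually bounded or
tends to infinity, and the oracle tells us which. Put $p(i) = 0$ in the
first case and $p(i) = 1$ in the second. On $\N$, the function $\sigma_i$
is equivalent to $0$ or to the identity, accordingly. So
$\Delta \circ \bar\iota$ is isomorphic to a union of $n_0$ points of known
colors and one standard system. The triple of the latter is
$(\lambda,p,1)$ if $p$ has height $1$, and $(\lambda,p,\aleph_0)$
otherwise. We can compute the type of this union.
\end{proof}

The real field is o-minimal and decidable \cite{Tarski}. The real
exponential field is o-minimal \cite{Wilkie}, and is decidable if
Schanuel's conjecture holds \cite{MW}. With the translations of
Section~\ref{language:section}, we get the following.

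\begin{corollary}
Consider the first-order theory of all real-valued functions on $\N$, or
on $[1,\infty)$, with $+$, $\times$, $\leq$, the function $x \mapsto x$,
little o, and both the global and the eventual readings of big O. This
theory is decidable. If pointwise $\exp$ and $\log$ are added, it becomes
Turing equivalent to the theory of the real exponential field. In
particular, it is then decidable if Schanuel's conjecture holds.
\end{corollary}

Here $\log$ is extended to nonpositive arguments by the value $0$. The
same conclusions hold for functions of several real variables on any
nonempty semialgebraic set defined over $\Q$, with the coordinates named.
They fail for $\N^l$ when $l$ is large, because
$[P(\bar\iota) \neq 0]$ says that the polynomial $P$ has no zero in
$\N^l$.

%=========================================================================

\section{Undecidable extensions}
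\label{negative:section}

Two simple arguments mark the limits of these results. The first shows
that, unlike the Feferman--Vaught theorem,
Corollary~\ref{decide:corollary} needs a hypothesis on $\M$.

\begin{proposition}
Let $\M$ be the ordered ring of integers, with $\Gamma = \N$, and let $S$
be infinite. Then $\Th(\M^S)$ is $\Sigma^1_1$-hard, and so is not
computable from $\Th(\M)$.
\end{proposition}

\begin{proof}
Let $T$ be a computable tree of finite sequences of natural numbers,
coded in $\M$. There is a sentence of $L^O$, computable from an index for
$T$, saying that some function $f$ has these properties:
\begin{itemize}
\item every $f(x)$ is in $T$, and the length of $f(x)$ is unbounded;
\item for every bounded $b$, the $b(x)$th entry of $f(x)$, taken to be
  $0$ if there is none, is a bounded function of $x$.
\end{itemize}
If $T$ has an infinite branch, let $f$ range over its initial segments.
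Conversely, given $f$, constant functions $b$ show that the initial
segments of the values of $f$ form a finitely branching tree. This tree
is infinite, so K\"onig's lemma gives a branch. Having an infinite branch
is a $\Sigma^1_1$-complete property of $T$.
\end{proof}

Our theorems allow a definable function to be applied to unknown ones.
The next observation shows that substituting into an unknown function is
quite different. It does not even depend on boundedness.

\begin{proposition}
For functions from $\R$ to $\R$, validity of Horn clauses built from
composition and equality is undecidable. The first-order theory of the
ring $\R^{\N}$ with the shift $f(x) \mapsto f(x+1)$ is also undecidable.
\end{proposition}

\begin{proof}
Every countable semigroup acts faithfully on a countable set, and hence
on $\R$. So a Horn clause in composition is valid if and only if its
conclusion holds in the semigroup presented by its hypotheses. This is
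undecidable \cite{Post}.

For the second claim, the constant functions are the fixed points of the
shift. A constant $c$ is in the range of $f$ if and only if $f - c$ is
not invertible. The natural numbers are the constants that lie in every
range containing $0$ and closed under adding $1$. So the structure
interprets arithmetic.
\end{proof}

%=========================================================================

\section{Questions}
\label{questions:section}

The procedure of Section~\ref{procedure:section} finds its cell
decompositions by an unbounded search, and we have made no attempt to
bound its running time. For the real field, one would like to compute the
decompositions directly. Is the resulting theory decidable in elementary
time?

The ring of integers shows that NIP cannot simply be dropped, but that
ring is already undecidable. We do not know whether there is a decidable
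$\M$ with a sort of bounds for which $\M^S$ is undecidable. The proof
uses NIP only in Step~2 of Theorem~\ref{cell:theorem}, and only for boxes
in $\Gamma^n$, so there is room for a weaker hypothesis.

With exact exponentiation, decidability is tied to Tarski's problem. Many
arguments use exponentials only through coarse relations like
$f = g^{O(1)}$ and $f = g^{o(1)}$. Can these be added to the real field
without any appeal to transcendence conjectures?

Finally, Avigad and Donnelly \cite{AD} give a short list of axioms for
the positive linear case. It would be useful to have a natural
axiomatization of $\Th(\M^S)$ over $\Th(\M)$, so that the answers of a
decision procedure could be turned into proofs in the usual style.

\end{document}
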